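\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the anisotropic gradient blow-up]{A short proof of the gradient blow-up for perfect conductors in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ciraolo and Sciammetta on the blow-up of the electric field between two almost touching perfect conductors in an anisotropic medium. The proof compares solutions and energies, and uses no elliptic regularity theory. It yields the exact leading term in every dimension, and it corrects the constant in the original statement.
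\end{abstract}

\maketitle

\section{Introduction}

The electric field in a thin gap between two perfect conductors is in general very large. Ciraolo and Sciammetta \cite{CS} found its size when the surrounding medium is anisotropic, the anisotropy being given by a norm of $\R^N$, $N\ge2$. The purpose of this note is to prove their theorem, in sharp form, by a short and self-contained argument.

\subsection{Gradient blow-up in isotropic media}
The question goes back to the analysis of fiber composites in \cite{BASL}. If the inclusions have finite and positive conductivity, the field stays bounded as their distance $\delta$ tends to zero \cite{LV}. For perfect conductors it blows up, in general, at the rate
\[
\Phi_N(\delta)=
\begin{cases}
\delta^{-1/2} & N=2,\\
(\delta|\ln\delta|)^{-1} & N=3,\\
\delta^{-1} & N\ge4,
\end{cases}
\]
see \cite{AKL,BLY,Yun}. In dimensions two and three the coefficient of $\Phi_N$ is proportional to a flux computed in the touching configuration \cite{Gorb,KLY}. For the $p$-Laplacian, this flux appears in the work of Gorb and Novikov \cite{GN}, and the leading term of the gradient was obtained by Dong, Yang and Zhu \cite{DYZ}.

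\subsection{The anisotropic problem}
Let $H$ be a norm of class $C^2$ in $\R^N\setminus\{0\}$ such that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
\lambda\,\mathrm{Id}\le \tfrac12\nabla^2H^2(\xi)\le\Lambda\,\mathrm{Id}\qquad\text{for }\xi\ne0.
\end{equation}
This holds for the uniformly elliptic $C^3$ norms of \cite{CS}. We denote the dual norm by $H_0$ and its balls, the \emph{Wulff shapes}, by $B_{H_0}(x,R)$. Let $\hat P$ be the point of the positive $x_N$-axis with $H_0(\hat P)=1$. For $0\le\delta\le\delta_0$ the inclusions are
\[
D^i_\delta=B_{H_0}(x^i_\delta,R_i),\qquad x^1_\delta=\big(R_1+\tfrac\delta2\big)\hat P,\qquad x^2_\delta=-\big(R_2+\tfrac\delta2\big)\hat P .
\]
Their $H_0$-distance is $\delta$, and for $\delta=0$ they touch at the origin. They lie in a bounded domain $\Omega$, at distance at least $K>0$ from $\partial\Omega$ both in the norm $H_0$ and in the Euclidean one. We put $\Omega_\delta=\Omega\setminus\overline{D^1_\delta\cup D^2_\delta}$. Some smoothness of $\partial\Omega$ and of the boundary potential $\varphi$ is needed for the field to be bounded at all. We take both of class $C^2$, and we extend $\varphi$ to a function in $C^2_c(\R^N)$.

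Let $\Ad_\delta$ be the class of functions $V\in\varphi+H^1_0(\Omega)$ which are constant on each $D^i_\delta$. For such functions we write
\[
[V]=V|_{D^1_\delta}-V|_{D^2_\delta},\qquad I[V]=\frac12\int_\Omega H(\nabla V)^2\,dx .
\]
For $\delta>0$ the potential $u_\delta$ is the unique minimizer of $I$ in $\Ad_\delta$. Equivalently, it is the weak solution of
\begin{equation}\label{DH}
\begin{cases}
\Delta_Hu_\delta:=\operatorname{div}\big(H(\nabla u_\delta)\nabla_\xi H(\nabla u_\delta)\big)=0 & \text{in }\Omega_\delta,\\
\nabla u_\delta=0 & \text{in }D^i_\delta,\ i=1,2,\\
\int_{\partial D^i_\delta}H(\nabla u_\delta)\nabla_\xi H(\nabla u_\delta)\cdot\nu=0 & i=1,2,\\
u_\delta=\varphi & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal of $D^i_\delta$.

There are two natural problems for $\delta=0$. We denote by $u_*$ the minimizer of $I$ in $\Ad_0$, and by $u_0$ the minimizer under the further constraint $[V]=0$. The latter is the function used in \cite{CS}. Only its total flux through the two inclusions has to vanish, and one sets
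\begin{equation}\label{R0}
\RR_0=\int_{\partial D^1_0}H(\nabla u_0)\nabla_\xi H(\nabla u_0)\cdot\nu .
\end{equation}

\subsection{Main result}
Let $\QQ$ be the upper left $(N-1)\times(N-1)$ block of $\nabla^2H_0(\hat P)$. Let $\hat\nu$ be the outward unit normal of $B_{H_0}(0,1)$ at $\hat P$, let $\hat\nu_H=\nabla_\xi H(\hat\nu)$ be the anisotropic normal, and let
\[
\beta=\frac{R_1+R_2}{2R_1R_2}.
\]

\begin{theorem}\label{main}
Let $u_\delta$ be the solution of \eqref{DH}. Then
\[
\lim_{\delta\to0^+}\frac{\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}}{\Phi_N(\delta)}=L_*,
\qquad
\lim_{\delta\to0^+}\frac{\|\nabla u_\delta\|_{L^\infty(\Omega_\delta)}}{\Phi_N(\delta)}=C_*:=\frac{L_*}{\hat\nu_H\cdot\hat\nu},
\]
where
\[
L_*=\frac{\beta^{\frac{N-1}2}(\det\QQ)^{\frac12}}{\pi|\hat P|}\,|\RR_0|\quad\text{if }N=2,3,
\qquad
L_*=\big|[u_*]\big|\quad\text{if }N\ge4 .
\]
If $N\ge4$, then $c^{-1}|\RR_0|\le L_*\le c|\RR_0|$ for a constant $c>0$ which does not depend on $\varphi$.
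\end{theorem}

Theorem 1.1 of \cite{CS} states that $\|\nabla u_\delta\|_{L^\infty(\Omega_\delta)}$ lies between the two quantities $(1\pm\tau)C_*\Phi_N(\delta)+o(\Phi_N(\delta))$ for every $\tau\in(0,1/2]$. Theorem \ref{main} gives these bounds, also for $\tau=0$. However, the value of $C_*$ printed in the arXiv version of \cite{CS} is
\begin{equation}\label{printed}
\beta^{\frac{N-1}2}(\det\QQ)^{\frac{N-1}2}\,\RR_0\;C(N,\hat\nu_H\cdot\hat\nu),
\end{equation}
and this formula cannot be proved as it stands. It needs an absolute value, the factor $1/|\hat P|$, and the exponent $1/2$ on the determinant. For $N\ge4$ it has the wrong scaling. Appendix \ref{app} shows that each correction is necessary. The trouble for $N\ge4$ comes from the fact that $u_\delta$ tends to $u_*$ rather than to $u_0$, as was pointed out in \cite{DYZ}.

The limits in Theorem \ref{main} are known. They were recently computed by Li, Li and Zhang \cite[Corollaries 1.2 and 1.6]{LLZ}, who treat the Finsler $p$-Laplacian and general convex inclusions, and who obtain much finer information on the field. Our contribution is the proof. Both \cite{CS} and \cite{LLZ} describe the gradient pointwise on the two sides of the gap and integrate the result to balance the fluxes. In \cite{CS} this involves a Bochner formula, a $P$-function, $C^{1,\alpha}$ estimates and second order expansions for two families of barriers. In \cite{LLZ} the expansion of the gradient rests on barriers, boundary $C^{1,\alpha}$ estimates, Schauder theory for a linearized equation and an energy iteration.

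We need no pointwise description of the field. One barrier, together with a comparison of $u_\delta$ with its translates, gives
\[
\|H(\nabla u_\delta)\|_{L^\infty}=|[u_\delta]|/\delta+O(1).
\]
The same argument shows that the potential $v_\delta$ obtained by short-circuiting the two inclusions is Lipschitz, uniformly in $\delta$. We then expand the energy about $v_\delta$. Since $\nabla v_\delta$ is bounded, the nonlinearity produces an error in the gap which is controlled by the $L^1$ norm of the gradient of the perturbation, and this error is negligible. Jensen's inequality and one explicit competitor then determine $[u_\delta]$.

Several ideas are borrowed. Comparison with translates is the classical Haar--Rad\'o argument (see \cite{MT}). The barrier is of a standard type \cite[Chapter 14]{GT}, and barriers on touching balls were used for this problem in \cite{GN,CS}. The function $v_\delta$ and its flux come from \cite{GN}. For the Laplacian, the expansion of the energy about $v_\delta$ is due to Gorb \cite{Gorb}, and the gap integral \eqref{kappa} goes back to Keller \cite{Keller}. Slicing the gap in the direction $\hat P$ and strong convergence to the touching problem are also used in \cite{LLZ}.

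\medskip

Section \ref{sec:norms} collects the facts we need on norms and on the geometry of the gap. Section \ref{sec:max} contains the comparison arguments. In Section \ref{sec:grad} we deduce the gradient bounds and the convergence to the touching problems, and in Section \ref{sec:proof} we prove Theorem \ref{main}. The appendix concerns formula \eqref{printed}.

\section{Norms, the Finsler Laplacian and the neck}\label{sec:norms}

Throughout, $\delta_0$ is small and $C$ denotes constants which depend only on $H,\Omega,R_1,R_2,K$ and $\varphi$. Constants $C_w$ may also depend on the width $w$ introduced below. No constant in this section depends on $\varphi$.

\medskip

\emph{Norms.} Let $F=H^2/2$ and $A=\nabla F$, so that $A(0)=0$. By \eqref{ell},
\begin{equation}\label{mono}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge\lambda|\xi-\xi'|^2,\qquad |A(\xi)-A(\xi')|\le\Lambda|\xi-\xi'| .
\end{equation}
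Hence the Taylor remainder
\[
G(\xi,q)=F(\xi+q)-F(\xi)-A(\xi)\cdot q=\int_0^1\big(A(\xi+\theta q)-A(\xi)\big)\cdot q\,d\theta
\]
satisfies
\begin{equation}\label{G}
\tfrac\lambda2|q|^2\le G(\xi,q)\le\tfrac\Lambda2|q|^2,\qquad |G(\xi,q)-F(q)|\le2\Lambda|\xi||q| .
\end{equation}
For the last bound, subtract $F(q)=\int_0^1A(\theta q)\cdot q\,d\theta$ and note that $|A(\xi+\theta q)-A(\theta q)|$ and $|A(\xi)|$ are at most $\Lambda|\xi|$.

The function $H_0^2/2$ is the Legendre transform of $F$. Away from the origin it is therefore of class $C^2$ with positive definite Hessian, and $H(\nabla H_0)=1$. Put $\hat\xi=\nabla H_0(\hat P)$. Homogeneity and duality give
\begin{equation}\label{xi}
\hat\xi\cdot\hat P=1,\qquad \nabla^2H_0(\hat P)\hat P=0,\qquad \hat\nu_H=\hat P,\qquad \hat\nu_H\cdot\hat\nu=1/|\hat\xi| .
\end{equation}
On $\hat\xi^\perp$ the Hessians of $H_0$ and $H_0^2/2$ at $\hat P$ define the same quadratic form. Every nonzero vector $(x',0)$ differs from a nonzero vector of $\hat\xi^\perp$ by a multiple of $\hat P$. Thus $\QQ$ is positive definite.

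\medskip

\emph{Weak solutions.} For $\delta\ge0$ let $v_\delta$ be the minimizer of $I$ in $\{V\in\Ad_\delta:[V]=0\}$, so that $v_0=u_0$. Let $X_\delta$ be the space of functions in $H^1_0(\Omega)$ which are constant on each $D^i_\delta$. For $\zeta\in X_\delta$ the Euler--Lagrange equations read
\begin{equation}\label{EL}
\int_\Omega A(\nabla u_\delta)\cdot\nabla\zeta=0,\qquad\text{and}\qquad \int_\Omega A(\nabla v_\delta)\cdot\nabla\zeta=0\quad\text{if }[\zeta]=0 .
\end{equation}
Functions in $\Ad_\delta$ are extended by $\varphi$ outside $\Omega$.

\medskip

\emph{The neck.} We write $x=(x',0)+s\hat P$, so that $dx=|\hat P|\,dx'ds$. Near $\hat P$ the surface $\{H_0=1\}$ is a $C^2$ graph $s=f(x')$. Differentiating twice and using \eqref{xi}, we find
\[
f(x')=1-\hat\xi\cdot(x',0)-\tfrac12\QQ x'\cdot x'+o(|x'|^2).
\]
The facing parts of $\partial D^1_\delta$ and $\partial D^2_\delta$ are the graphs of
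\[
s_1(x')=\tfrac\delta2+R_1\big(1-f(-x'/R_1)\big),\qquad s_2(x')=-\tfrac\delta2-R_2\big(1-f(x'/R_2)\big),
\]
and so
\begin{equation}\label{gap}
h_\delta(x'):=s_1(x')-s_2(x')=\delta+\beta\,\QQ x'\cdot x'+o(|x'|^2),
\end{equation}
with a remainder which does not depend on $\delta$. Fix a small $w_0\in(0,1)$. For $0<w\le w_0$ the \emph{neck} is
\[
\NN_\delta(w)=\{|x'|<w,\ s_2(x')<s<s_1(x')\},
\]
and for $\delta>0$ we set
\begin{equation}\label{kappa}
\kappa_\delta(w)=\int_{\NN_\delta(w)}\frac{dx}{h_\delta(x')^2}=|\hat P|\int_{|x'|<w}\frac{dx'}{h_\delta(x')} .
\end{equation}
If $N\ge4$, then $\kappa_\delta(w)\le C$ by \eqref{gap}. If $N=2,3$, then for each fixed $w$
\begin{equation}\label{gamma}
\lim_{\delta\to0^+}\delta\,\Phi_N(\delta)\,\kappa_\delta(w)=\gamma:=\frac{\pi|\hat P|}{\beta^{\frac{N-1}2}(\det\QQ)^{\frac12}} .
\end{equation}
Indeed, the region outside any fixed neighborhood of $x'=0$ contributes $O(1)$ to \eqref{kappa}, so we may replace $h_\delta$ by $\delta+(1\pm\ep)\beta\QQ x'\cdot x'$ with $\ep$ arbitrarily small. A linear change of variables then leads to $\int_{|y|<r}(\delta+|y|^2)^{-1}dy$. This integral is asymptotic to $\pi\delta^{-1/2}$ in $\R$ and to $\pi|\ln\delta|$ in $\R^2$.

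Fix $\eta\in C^\infty_c(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $D^1_\delta\cup D^2_\delta\cup\NN_\delta(w_0)$ for all $\delta\le\delta_0$. Define
\[
\psi_\delta=\eta\,\frac{d_2}{d_1+d_2},\qquad\text{where } d_i=\dist_{H_0}(\cdot,D^i_\delta).
\]
This function equals $1$ on $D^1_\delta$ and $0$ on $D^2_\delta$, and it belongs to $X_\delta$ if $\delta>0$.

\begin{lemma}\label{lem:psi}
For $0\le\delta\le\delta_0$ and $0<w\le w_0$ we have $|\nabla\psi_\delta|\le C_w$ a.e.\ in $\Omega\setminus\NN_\delta(w)$. Moreover,
\[
\int_{\NN_\delta(w)}H(\nabla\psi_\delta)\le Cw,\qquad\text{and}\qquad
\int_{\NN_\delta(w)}H(\nabla\psi_\delta)^2\le(1+Cw)\kappa_\delta(w)\quad\text{if }\delta>0 .
\]
\end{lemma}

\begin{proof}
The sum $d_1+d_2$ is continuous in $(x,\delta)$ and vanishes only at $(0,0)$, and the points of $\Omega_\delta$ close to the origin lie in $\NN_\delta(w)$. Hence $d_1+d_2\ge1/C_w$ in $\Omega_\delta\setminus\NN_\delta(w)$, which gives the first bound.

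In the neck $x-x^2_\delta=(x',0)+\sigma\hat P$ with $\sigma\ge R_2/2$. Therefore $\partial_sd_2=\nabla H_0(x-x^2_\delta)\cdot\hat P\ge1-Cw$, and likewise $-\partial_sd_1\ge1-Cw$. Integrating from $s_2$ and from $s_1$, we get $d_1+d_2\ge(1-Cw)h_\delta$. Since $H(\nabla d_i)=1$, the triangle inequality yields
\[
H(\nabla\psi_\delta)=\frac{H(d_1\nabla d_2-d_2\nabla d_1)}{(d_1+d_2)^2}\le\frac1{d_1+d_2}\le\frac{1+Cw}{h_\delta(x')} .
\]
The other two bounds follow by integration.
\end{proof}

\section{Maximum principles}\label{sec:max}

In this section $u$ is either $u_\delta$ with $\delta>0$ or $v_\delta$ with $\delta\ge0$. Let $M>0$ be a bound for $|\varphi|$. Truncation at $\pm M$ preserves the constraints and does not increase $I$, so $|u|\le M$ by uniqueness. By \eqref{EL},
\begin{equation}\label{weak}
\int A(\nabla u)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in H^1(\R^N)\text{ vanishing a.e.\ outside }\Omega_\delta .
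\end{equation}

We begin with the maximum principle for increments.

\begin{lemma}\label{lem:transl}
Let $y\in\R^N$ and $m\ge0$. If $u(x+y)-u(x)\le m$ for a.e.\ $x$ outside $\Omega_\delta\cap(\Omega_\delta-y)$, then this holds for a.e.\ $x\in\R^N$.
\end{lemma}

\begin{proof}
Let $\zeta=(u(\cdot+y)-u-m)_+$. Both $\zeta$ and $\zeta(\cdot-y)$ are admissible in \eqref{weak}. Subtracting the two identities and using \eqref{mono}, we obtain
\[
\lambda\int|\nabla\zeta|^2\le\int\big(A(\nabla u(\cdot+y))-A(\nabla u)\big)\cdot\nabla\zeta=0 .\qedhere
\]
\end{proof}

Next we control $u$ at the boundary. Fix $\rho<\min(R_1,R_2)$ so small that $\Omega$ has an exterior Euclidean ball $B_z$ of radius $\rho$ at each $z\in\partial\Omega$. For such $z$, let $d_z$ be the Euclidean distance from $B_z$. For $z\in\partial D^i_\delta$, let $B_z\subset D^i_\delta$ be the Wulff shape of radius $\rho$ tangent at $z$, and let $d_z=\dist_{H_0}(\cdot,B_z)$. In this case we also put
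\[
\ell_z=\dist_{H_0}(B_z,D^j_\delta)\ge\delta\quad(j\ne i),\qquad m_z=\frac{|[u]|}{\ell_z},
\]
with $m_z=0$ if $[u]=0$.

\begin{lemma}\label{lem:barrier}
At every Lebesgue point $x\in\Omega$ of $u$ we have
\begin{align*}
\big|u(x)-u|_{D^i_\delta}\big|&\le(m_z+C)\,d_z(x)&&\text{for all }z\in\partial D^i_\delta,\\
|u(x)-\varphi(x)|&\le C\,d_z(x)&&\text{for all }z\in\partial\Omega .
\end{align*}
\end{lemma}

\begin{proof}
Let $b=g(d_z)$, where $g(r)=(1-e^{-kr})/k$. In $\Omega\setminus\overline{B_z}$ the function $d_z$ is of class $C^2$, with $d_z+|\nabla^2d_z|\le C$ and $|\nabla d_z|\ge1/C$. We can thus fix $k$ and $c_0>0$, independent of $z$ and $\delta$, such that in this set $|\nabla b|\ge c_0$ and
\[
\tr(S\nabla^2b)=e^{-kd_z}\big(\tr(S\nabla^2d_z)-k\,S\nabla d_z\cdot\nabla d_z\big)\le-c_0
\]
for every symmetric matrix $S$ with $\lambda\,\mathrm{Id}\le S\le\Lambda\,\mathrm{Id}$. Define
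\[
W=\begin{cases}
u|_{D^i_\delta}+\Big(\dfrac{|[u]|}{g(\ell_z)}+\dfrac{2M}{g(K)}\Big)b & \text{if }z\in\partial D^i_\delta,\\[2ex]
\varphi+m_0\,b & \text{if }z\in\partial\Omega .
\end{cases}
\]
The first fraction is omitted if $[u]=0$, and $m_0\ge2M/g(K)$ is a constant, large compared with $\|\varphi\|_{C^2}/c_0$. In both cases $\nabla W\ne0$ and $\Delta_HW=\tr(\nabla^2F(\nabla W)\nabla^2W)\le0$ in $\Omega\setminus\overline{B_z}$.

We have $W\ge u$ on $\partial\Omega$ and on both inclusions. Indeed, in the first case $d_z\ge\ell_z$ on the other inclusion and $d_z\ge K$ on $\partial\Omega$, and in the second case $d_z\ge K$ on both inclusions. So $\zeta=(u-W)_+$ is admissible in \eqref{weak} and belongs to $H^1_0(\Omega\setminus\overline{B_z})$. Consequently
\[
\lambda\int|\nabla\zeta|^2\le\int\big(A(\nabla u)-A(\nabla W)\big)\cdot\nabla\zeta=\int\zeta\,\Delta_HW\le0 .
\]
Hence $u\le W$ a.e.\ in $\Omega$, and then at all Lebesgue points, since $W$ is continuous. The upper bounds follow from $g(r)\le r$, $1/g(r)\le1/r+k$ and $|[u]|\le2M$. For the lower bounds, replace $u$ and $\varphi$ by $-u$ and $-\varphi$.
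\end{proof}

\section{Bounds for the gradient and convergence}\label{sec:grad}

From now on we write $t_\delta=[u_\delta]$. The next proposition reduces Theorem \ref{main} to the study of this number.

\begin{proposition}\label{prop:grad}
We have $\|\nabla v_\delta\|_{L^\infty(\Omega)}\le C$ for $0\le\delta\le\delta_0$. Moreover, as $\delta\to0^+$,
\[
\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}=\frac{|t_\delta|}\delta+O(1),\qquad
\|\nabla u_\delta\|_{L^\infty(\Omega_\delta)}=\big(|\hat\xi|+o(1)\big)\frac{|t_\delta|}\delta+O(1).
\]
\end{proposition}

\begin{proof}
Let $u$ be as in Section \ref{sec:max}. For $z\in\partial D^i_\delta$ put $n_z=\nabla H_0(z-x^i_\delta)$. We claim that, for every unit vector $e$,
\begin{equation}\label{dir}
\|e\cdot\nabla u\|_{L^\infty}\le C+\sup_{z\in\partial D^1_\delta\cup\partial D^2_\delta}m_z|n_z\cdot e| .
\end{equation}
Let $\ep>0$ be small, and take Lebesgue points $x$ and $\bar x=x\pm\ep e$ with $\bar x\notin\Omega_\delta$. We may assume that $\bar x\notin\partial\Omega_\delta$, as this set is negligible.

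Suppose that $\bar x\in D^i_\delta$. Either $x\in D^i_\delta$ and $u(x)=u(\bar x)$, or the segment from $x$ to $\bar x$ meets $\partial D^i_\delta$ at a point $z$. In the latter case Taylor's formula gives $d_z(x)\le\ep|n_z\cdot e|+C\ep^2$, so by Lemma \ref{lem:barrier}
\[
|u(x)-u(\bar x)|\le(m_z+C)(\ep|n_z\cdot e|+C\ep^2).
\]
Suppose instead that $\bar x\notin\overline\Omega$. Either $x\notin\overline\Omega$, or the segment meets $\partial\Omega$ at a point $z$, and $d_z(x)\le\ep$. In both cases $|u(x)-u(\bar x)|\le C\ep$.

By Lemma \ref{lem:transl}, the largest of these bounds holds for $|u(x+\ep e)-u(x)|$ a.e.\ in $\R^N$. Since $\sup_zm_z$ is finite, we may divide by $\ep$ and let $\ep\to0$. This proves \eqref{dir}.

For $u=v_\delta$ we have $m_z=0$, and the first assertion follows. For $u=u_\delta$ we have $m_z\le|t_\delta|/\delta$ and $|n_z\cdot e|\le H_0(e)$, so $H(\nabla u_\delta)\le|t_\delta|/\delta+C$ by duality. On the other hand, $\int_{s_2}^{s_1}\hat P\cdot\nabla u_\delta\,ds=t_\delta$ for a.e.\ small $x'$, and $h_\delta(x')\to\delta$ as $x'\to0$. Hence
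\begin{equation}\label{twosided}
\frac{|t_\delta|}\delta\le\|\hat P\cdot\nabla u_\delta\|_{L^\infty(\Omega_\delta)}\le\|H(\nabla u_\delta)\|_{L^\infty(\Omega_\delta)}\le\frac{|t_\delta|}\delta+C .
\end{equation}

It remains to treat the Euclidean norm. If $e\cdot\hat\xi=0$, then $\sup_z\delta|n_z\cdot e|/\ell_z\to0$ as $\delta\to0$. To see this, consider sequences $\delta\to0$ and $z\to z_0\in\partial D^i_0$. If $z_0=0$, then $n_z\to\pm\hat\xi$, while $\delta/\ell_z\le1$. If $z_0\ne0$, then $\overline{B_{z_0}}\subset D^i_0\cup\{z_0\}$ by strict convexity, so $\ell_z$ has a positive limit. Thus \eqref{dir} gives $\|e\cdot\nabla u_\delta\|_{L^\infty}=o(|t_\delta|/\delta)+O(1)$ whenever $e\perp\hat\xi$. The vectors $e_j-(\hat\xi\cdot e_j)\hat P$, $j=1,\dots,N$, are orthogonal to $\hat\xi$, and therefore
\[
\big\|\nabla u_\delta-(\hat P\cdot\nabla u_\delta)\,\hat\xi\big\|_{L^\infty}=o(|t_\delta|/\delta)+O(1).
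\]
Together with \eqref{twosided}, this is the last assertion.
\end{proof}

We define the flux of $v_\delta$ by
\[
\RR_\delta=-\int_\Omega A(\nabla v_\delta)\cdot\nabla\psi_\delta,\qquad0\le\delta\le\delta_0 .
\]
By Proposition \ref{prop:grad} and Lemma \ref{lem:psi}, the integral converges and $|\RR_\delta|\le C$. For $\delta=0$ this agrees with \eqref{R0}, where the integrand is the normal trace of the bounded divergence-free field $A(\nabla u_0)$. Indeed, let $\theta_\ep=\min\{1,(|x|/\ep-1)_+\}$. The divergence theorem gives
\[
-\int_{\Omega_0}A(\nabla u_0)\cdot\nabla(\theta_\ep\psi_0)=\int_{\partial D^1_0}\theta_\ep\,A(\nabla u_0)\cdot\nu,
\]
and we may let $\ep\to0$ because $\int|\nabla\theta_\ep|\le C\ep^{N-1}$.

\begin{proposition}\label{prop:conv}
As $\delta\to0^+$, we have $u_\delta\to u_*$ and $v_\delta\to u_0$ in $H^1(\Omega)$. Moreover, $t_\delta\to[u_*]$ and $\RR_\delta\to\RR_0$.
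\end{proposition}

\begin{proof}
Let $\mu=1+\delta/(2\min(R_1,R_2))$. The triangle inequality shows that $D^i_\delta\subset\mu D^i_0$. So, for $V\in\Ad_0$, the function
\[
V_\delta=(1-\eta)V+\eta\,V(\cdot/\mu)
\]
belongs to $\Ad_\delta$, has $[V_\delta]=[V]$, and tends to $V$ in $H^1(\Omega)$. Taking $V=u_*$, we get $\limsup I[u_\delta]\le I[u_*]$. In particular $u_\delta$ is bounded in $H^1(\Omega)$.

Each compact subset of $D^i_0$ lies in $D^i_\delta$ for small $\delta$. Hence every weak limit point of $u_\delta$ belongs to $\Ad_0$, and the values on the inclusions converge. By lower semicontinuity and uniqueness, the limit point is $u_*$. Thus $t_\delta\to[u_*]$, and by \eqref{G}
\[
\frac\lambda2\int_\Omega|\nabla(u_\delta-u_*)|^2\le I[u_\delta]-I[u_*]-\int_\Omega A(\nabla u_*)\cdot\nabla(u_\delta-u_*)\longrightarrow0 .
\]
The same proof, with $V=u_0$, shows that $v_\delta\to u_0$.

Finally, fix $w$. By Lemma \ref{lem:psi} and Proposition \ref{prop:grad}, the neck contributes at most $Cw$ to $\RR_\delta$, for all $\delta\ge0$. The rest of the integral converges as $\delta\to0$. Indeed, $A(\nabla v_\delta)\to A(\nabla u_0)$ in $L^2$, while the functions $\mathbf 1_{\Omega\setminus\NN_\delta(w)}\nabla\psi_\delta$ are bounded by $C_w$ and converge a.e.\ to $\mathbf 1_{\Omega\setminus\NN_0(w)}\nabla\psi_0$. Hence $\limsup|\RR_\delta-\RR_0|\le Cw$, and $w$ is arbitrary.
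\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Since $\Phi_N(\delta)\to\infty$ and $|\hat\xi|=1/(\hat\nu_H\cdot\hat\nu)$, by Proposition \ref{prop:grad} the two limits follow once we show that
\begin{equation}\label{goal}
\frac{|t_\delta|}{\delta\,\Phi_N(\delta)}\longrightarrow L_* .
\end{equation}
Let $\delta>0$ and $\zeta\in X_\delta$. Testing the equation \eqref{EL} for $v_\delta$ with $\zeta-[\zeta]\psi_\delta$, we find
\begin{equation}\label{flux}
\int_\Omega A(\nabla v_\delta)\cdot\nabla\zeta=-\RR_\delta[\zeta].
\end{equation}
Therefore $\zeta_\delta=u_\delta-v_\delta$, for which $[\zeta_\delta]=t_\delta$, minimizes in $X_\delta$ the functional
\[
J(\zeta)=I[v_\delta+\zeta]-I[v_\delta]=\int_\Omega G(\nabla v_\delta,\nabla\zeta)-\RR_\delta[\zeta].
\]

\medskip

\emph{Step 1: lower and upper bounds for $J$.} Fix $w$ and write $\kappa=\kappa_\delta(w)$. Since $|\nabla v_\delta|\le C$, by \eqref{G} there is a constant $L$, independent of $\delta$, such that
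\begin{equation}\label{GL}
\big|G(\nabla v_\delta,q)-\tfrac12H(q)^2\big|\le L\,H(q)\qquad\text{for all }q\in\R^N .
\end{equation}
As $G\ge0$, it follows that $G(\nabla v_\delta,q)\ge\chi(H(q))$, where $\chi(r)=(r^2/2-Lr)_+$ is convex and nondecreasing for $r\ge0$. For a.e.\ $|x'|<w$ we have
\[
\int_{s_2}^{s_1}H(\nabla\zeta_\delta)\,ds\ge\Big|\int_{s_2}^{s_1}\hat P\cdot\nabla\zeta_\delta\,ds\Big|=|t_\delta|,
\]
and so, by Jensen's inequality,
\[
\int_{s_2}^{s_1}G(\nabla v_\delta,\nabla\zeta_\delta)\,ds\ge h_\delta\,\chi\Big(\frac{|t_\delta|}{h_\delta}\Big)\ge\frac{t_\delta^2}{2h_\delta}-L|t_\delta| .
\]
We integrate in $x'$ and use $G\ge0$ outside the neck. This gives
\begin{equation}\label{lower}
J(\zeta_\delta)\ge\tfrac12\kappa t_\delta^2-\RR_\delta t_\delta-Cw|t_\delta| .
\end{equation}
For the upper bound we use \eqref{GL} in the neck and $G(\xi,q)\le\Lambda|q|^2/2$ outside it. By Lemma \ref{lem:psi}, for every $\sigma\in\R$,
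\begin{equation}\label{upper}
J(\sigma\psi_\delta)\le\tfrac12(1+Cw)\kappa\sigma^2-\RR_\delta\sigma+Cw|\sigma|+C_w\sigma^2 .
\end{equation}

\medskip

\emph{Step 2: the cases $N=2,3$.} Take $\sigma=\RR_\delta/\kappa$, insert \eqref{lower} and \eqref{upper} in $J(\zeta_\delta)\le J(\sigma\psi_\delta)$, and multiply by $2\kappa$. Since $|\RR_\delta|\le C$, we obtain
\[
(\kappa t_\delta-\RR_\delta)^2\le Cw\big(1+|\kappa t_\delta-\RR_\delta|\big)+C_w/\kappa .
\]
By Young's inequality,
\[
(\kappa t_\delta-\RR_\delta)^2\le Cw+C_w/\kappa .
\]
Now let $\delta\to0^+$ with $w$ fixed. By \eqref{gamma}, $\kappa\to\infty$ and $\delta\Phi_N(\delta)\kappa\to\gamma$. By Proposition \ref{prop:conv}, $\RR_\delta\to\RR_0$. Hence
\[
\limsup_{\delta\to0^+}\Big|\frac{\gamma\,t_\delta}{\delta\,\Phi_N(\delta)}-\RR_0\Big|\le C\sqrt w .
\]
The left-hand side does not depend on $w$, so it vanishes. This is \eqref{goal}, with $L_*=|\RR_0|/\gamma$.

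\medskip

\emph{Step 3: the case $N\ge4$.} Here $\delta\Phi_N(\delta)=1$, and \eqref{goal} is contained in Proposition \ref{prop:conv}. It remains to compare $[u_*]$ with $\RR_0$. In this step the constants $c$ depend neither on $\delta$ nor on $\varphi$. By \eqref{EL} and \eqref{flux},
\[
\int_\Omega\big(A(\nabla u_\delta)-A(\nabla v_\delta)\big)\cdot\nabla\zeta=\RR_\delta[\zeta]\qquad\text{for }\zeta\in X_\delta .
\]
The choice $\zeta=\zeta_\delta$ gives $\lambda\|\nabla\zeta_\delta\|_{L^2}^2\le\RR_\delta t_\delta$. The choice $\zeta=\psi_\delta$ gives $|\RR_\delta|\le c\|\nabla\zeta_\delta\|_{L^2}$, because $\kappa_\delta(w_0)$ is bounded, and hence so is $\|\nabla\psi_\delta\|_{L^2}$ by Lemma \ref{lem:psi}. Poincar\'e's inequality gives $|t_\delta|\le c\|\nabla\zeta_\delta\|_{L^2}$. Thus $\RR_\delta^2+t_\delta^2\le c\,\RR_\delta t_\delta$, and in the limit
\[
\RR_0^2+[u_*]^2\le c\,\RR_0\,[u_*] .
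\]
It follows that $c^{-1}|\RR_0|\le|[u_*]|\le c|\RR_0|$, which completes the proof. \qed

\appendix

\section{The constant in the original statement}\label{app}

We show that the differences between $C_*$ and \eqref{printed} are necessary. First we need examples with $\RR_0\ne0$. Let $H_0(x)=|Sx|$ with $S$ an invertible matrix, let $R_1=R_2$, let $S\Omega$ be a large ball centered at the origin, and let $\varphi(x)=Sx\cdot S\hat P$ on $\partial\Omega$. In the variable $y=Sx$ we obtain the Laplace equation outside two equal balls. By uniqueness, $u_0$ is odd under reflection in the plane $\{y\cdot S\hat P=0\}$, so it vanishes on this plane and on both balls. By the maximum principle it is positive in the half of $S\Omega_0$ adjacent to the first ball. Hopf's lemma then gives $\RR_0>0$.

\emph{The sign.} Replacing $\varphi$ by $-\varphi$ changes the sign of $\RR_0$, but not $\|\nabla u_\delta\|_{L^\infty}$.

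\emph{The factor $1/|\hat P|$.} Let $N=2$. By Theorem \ref{main}, the last factor in \eqref{printed} must be $1/(\pi|\hat P|\,\hat\nu_H\cdot\hat\nu)$. For $S=\mathrm{Id}$ we have $\hat\nu_H\cdot\hat\nu=|\hat P|=1$. Now choose $S$ so that $\hat\nu$ is not parallel to $\hat P$, and multiply it by a scalar so that $\hat\nu_H\cdot\hat\nu=1$. Then $|\hat P|>1$, so the factor is not a function of $\hat\nu_H\cdot\hat\nu$. The quantity $1/|\hat P|=\partial_NH_0(\hat P)$ does appear in Step 2 of the proof in \cite[Section 5]{CS}.

\emph{The power of $\det\QQ$.} Let $N=3$ and $S=\operatorname{diag}(\mu,\mu,1)$. Then $\hat P=\hat\nu=\hat\nu_H=e_3$ and $\det\QQ=\mu^4$. By Theorem \ref{main}, $C_*/(\beta\RR_0)=\mu^2/\pi$, whereas \eqref{printed} would make this ratio a fixed multiple of $\mu^4$.

\emph{The case $N\ge4$.} Dilate $\Omega$ and the inclusions by a factor $\mu$, and replace $\varphi$ by $\varphi(\cdot/\mu)$. The limit of $\delta\|\nabla u_\delta\|_{L^\infty}$ does not change, and it is positive when $\RR_0\ne0$. But $\beta$ is multiplied by $\mu^{-1}$ and $\RR_0$ by $\mu^{N-2}$, so \eqref{printed} is multiplied by $\mu^{(N-3)/2}$. Hence \eqref{printed} fails for $N\ge4$, even if its last factor is allowed to depend on $H$ in an arbitrary way.

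\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang, M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. 332 (2005), 277--286.

\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. Smith, K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. 172 (1999), 27--77.

\bibitem{BLY} E. S. Bao, Y. Y. Li, B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{CS} G. Ciraolo, A. Sciammetta, \emph{Gradient estimates for the perfect conductivity problem in anisotropic media}, J. Math. Pures Appl. 127 (2019), 268--298; arXiv:1803.04148.

\bibitem{DYZ} H. Dong, Z. Yang, H. Zhu, \emph{Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian}, arXiv:2311.11541.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

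\bibitem{Gorb} Y. Gorb, \emph{Singular behavior of electric field of high contrast concentrated composites}, arXiv:1401.6556.

\bibitem{GN} Y. Gorb, A. Novikov, \emph{Blow-up of solutions to a $p$-Laplace equation}, Multiscale Model. Simul. 10 (2012), 727--743.

\bibitem{KLY} H. Kang, H. Lee, K. Yun, \emph{Optimal estimates and asymptotics for the stress concentration between closely located stiff inclusions}, arXiv:1312.0197.

\bibitem{Keller} J. B. Keller, \emph{Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders}, J. Appl. Phys. 34 (1963), 991--993.

\bibitem{LLZ} H. Li, P. Li, P. Zhang, \emph{Sharp gradient asymptotics and peak selection for the Finsler $p$-Laplacian}, arXiv:2612.42697.

\bibitem{LV} Y. Y. Li, M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

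\bibitem{MT} C. Mariconda, G. Treu, \emph{A Haar--Rado type theorem for minimizers in Sobolev spaces}, ESAIM Control Optim. Calc. Var. 17 (2011), 1133--1143.

\bibitem{Yun} K. Yun, \emph{Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape}, SIAM J. Appl. Math. 67 (2007), 714--730.

\end{thebibliography}

\end{document}
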